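\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Prior-Free Fee Burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study blockchain fee mechanisms that must restrain a monopolist miner without knowing demand. Off-chain influence proofness and collusion proofness are known to be incompatible, and Ganesh, Thomas and Weinberg ask whether they have meaningful approximate versions. We settle this question for multiplicative guarantees that hold under every prior on a bounded range. Suppose compliance must earn the miner a share $\beta>0$ of its best off-chain revenue, and must earn a miner--user coalition a share $\gamma$ of its best deviation. A truthful mechanism that ever serves a lone user can meet both requirements if and only if $\beta<\delta e^{-\delta}$ and $\gamma<(1+\delta)e^{-\delta}$ for some $\delta\in(0,1]$. Every such pair is attained with finite blocks, no cryptography, and no gain from fake bids or censorship. It is enough to include high bids with probability proportional to a power of the bid and to burn a fixed share of the uncongested fee, together with any congestion charge. These mechanisms have the best possible welfare guarantee up to a constant factor.
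\end{abstract}

\newpage

\section{Introduction}

Burning fees is now a routine part of running a blockchain. Under EIP-1559, Ethereum destroys a base fee on each transaction instead of passing it to the miner who builds the block \citep{R21}. The burn is an excise tax on a monopolist. A single miner controls access to the block, and the protocol cannot dictate what that miner charges in private. It can only make inclusion costly.

How much to burn is contested because the miner can misbehave in two ways. It can collude with a user whose value it knows. It can also act as an ordinary monopolist and threaten to drop every transaction that does not pay it off chain. Burning the whole fee stops the first abuse and invites the second. \citet{GTW24} prove that no nontrivial mechanism with good on-chain incentives stops both, even with unlimited space. \citet{GTW25} add that, without cryptography, stopping the second requires a protocol that knows the distribution of values. They leave open whether the two properties have meaningful approximate versions, and how inaccurate knowledge of demand affects off-chain incentives.

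This paper determines how well the two properties can be approximated by a protocol that knows only the range of values. Both can be approximated within constant factors at once. We identify exactly which pairs of factors are possible, and we find the welfare cost of each pair up to a constant.

\paragraph{Our Model.} A protocol maps bids to inclusion probabilities, fees and a burn. It must be truthful for users, and a miner who sees all bids must gain nothing by dropping or adding bids. We keep these two requirements exact and relax the other two. Under every regular prior, compliance must give the miner a share $\beta$ of what it could earn from any off-chain scheme. At every profile of values, compliance must give the miner and its partners a share $\gamma$ of what they could earn by colluding.

The force behind our results comes from the study of commodity taxes by \citet{GL26}. A screening monopolist that faces a tax on quantities behaves like a consumer whose type is the virtual value and whose menu is the tax schedule. Its \emph{virtual profit} is therefore a convex function, and a regulator can choose this function to make any increasing allocation optimal. Gao and Luo do so for a known prior. In our setting the same function, evaluated at the true value, measures what the miner can obtain from either abuse. Comparing it at the true value and at a virtual value gives linear inequalities that every burn rule must satisfy.

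\paragraph{Our Results.} Theorem~\ref{t:frontier} shows that the attainable pairs are those strictly below the curve
\[
(\beta,\gamma)=\bigl(\delta e^{-\delta},\,(1+\delta)e^{-\delta}\bigr),\qquad 0<\delta\le1 .
\]
Thus the supremum of the off-chain share is $1/e$, and shares close to it are compatible with $\gamma$ close to $2/e$. Every attainable pair is reached by a \emph{power mechanism}. Such a mechanism includes a high bid $b$ with probability proportional to $b^s$, burns a share $\theta$ of the fee that the bid would pay alone, and burns any extra fee due to competition. Power mechanisms work for every block size (Proposition~\ref{p:power}).

Theorem~\ref{t:welfare} identifies the cost. If values are known to lie in $[L,1]$, the best welfare guarantee is of order $L^{s}$, for an explicit exponent $s=s(\beta,\gamma)$. The upper bound covers all truthful mechanisms, with arbitrary randomization and arbitrary burns. Proposition~\ref{p:share} shows that the burn share $\theta$ is also forced: a mechanism that serves low values at the optimal rate must burn that share on average.

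\paragraph{Discussion.} The question of \citet{GTW25} does not fix a notion of approximation. We use ratios because they do not depend on units and cannot be improved by scaling down every inclusion probability. We ask for them under every prior because that removes the dependence on demand which the exact theory requires. Our impossibility results concern such prior-free protocols. A protocol that knows the prior may do better, and we do not compute its frontier.

Section~\ref{s:model} sets out the model and Section~\ref{s:frontier} derives the frontier. Section~\ref{s:share} treats the burn share, Section~\ref{s:example} gives an example, and Section~\ref{s:conclusion} closes. Proofs not given in the text are in the appendix.

\subsection{Related Literature}

The first related strand is transaction fee mechanism design, initiated by \citet{R21}. \citet{CS23} show that truthfulness and collusion proofness force zero miner revenue, and rule out nontrivial mechanisms when blocks are finite. \citet{CRS24} and \citet{GY24} give impossibility results for other notions of collusion. \citet{SCW23} relax incentive constraints additively. Their proportional auction includes a bid with probability linear in the bid, as our mechanism does when $s=1$. Burning the revenue created by competition, so that fake bids do not pay, is also a familiar device in this literature. These papers do not bound the miner's gain from running its own auction.

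Closest to us are \citet{GTW24,GTW25}, who introduce and characterize off-chain influence proofness. Their \emph{burn identity} views the miner as a buyer whose values are the users' virtual values. It is a many-user form of the observation we take from \citet{GL26}, and it appeared earlier. Their influence proof mechanisms use either the prior, or cryptography together with an input from the miner, and none resists collusion. We know of no earlier mechanism with constant guarantees for both properties under all priors, and of no earlier bound on such guarantees. \citet{LRTWZ26} study a related monopolist who controls access to an auction, and ask how much revenue the seller retains.

The second strand is robust pricing. With zero cost and values in $[L,1]$, the best share of surplus that a seller can guarantee is $1/(1+\log(1/L))$ \citep{EM10}. \citet{BHM23,BHM25} show that with a given iso-elastic cost, a constant markup secures a constant share, and that a Pareto distribution is least favorable. In our notation their share is $(s/(s+1))^{s+1}$. For one user and no collusion constraint, the revenue guarantee of our mechanism is theirs. Here, however, the cost function is a design variable. Our bounds must hold for every burn rule, including those with no stable elasticity. We also treat collusion, welfare, and competition for finite space.

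Finally, we borrow from \citet{GL26} the method of certifying a frontier by weighting its two objectives. They do this for fairness and efficiency with a known distribution. We weight the miner's payoff against the coalition's, and integrate against a family of Pareto densities, much as in the classical proof of Hardy's inequality \citep{HLP52}.

\section{Model}\label{s:model}

There is one miner and a finite number $n$ of users. Each user has one transaction and a private value $v_i\in[0,1]$ for its inclusion. All parties are risk neutral. The block has capacity $k\in\{1,2,\dots,\infty\}$.

A \emph{mechanism} assigns to each finite profile $b$ of bids in $[0,1]$ an inclusion probability $X_i(b)$ and an expected fee $P_i(b)\ge0$ for each entry $i$, and an expected burn $B(b)\in[0,\sum_iP_i(b)]$. These rules are measurable and symmetric, and $\sum_iX_i(b)\le k$.\footnote{Such probabilities can be realized with at most $k$ inclusions. Place intervals of lengths $X_i(b)$ end to end, draw $\xi$ uniformly from $[0,1)$, and include the entries whose half-open intervals meet $\xi+\mathbb Z$.} Play proceeds in four steps.
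\begin{enumerate}
\item The protocol fixes a mechanism, without knowing $n$ or the distribution of values.
\item Users submit bids.
\item The miner sees the bids. It may drop some and add bids of its own.
\item The mechanism runs, using randomness that the miner does not control. The miner receives the users' fees and pays the burn.
\end{enumerate}
The miner has no other input, so it cannot report the prior to the protocol. We say that the parties \emph{comply} when users bid their values and the miner submits exactly those bids.

\begin{definition}
A mechanism is \emph{truthful} if, when the miner complies, bidding one's value is a dominant strategy and gives nonnegative utility. It is \emph{simple} if, in addition, the miner never gains by dropping or adding bids.
\end{definition}

There are two further kinds of deviation. In an \emph{off-chain scheme}, the miner commits to an arbitrary mechanism of its own. That mechanism decides which profile is submitted, which entry (if any) carries each user's transaction, and what each user pays in total. Users play a Bayes--Nash equilibrium in which each has nonnegative expected utility. The miner earns their payments less the burn.

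In a \emph{collusive deviation}, the miner joins a set of at most $c$ users whose values it knows. These users may bid anything, and the miner may drop and add bids. Other users bid their values. The coalition's payoff is the sum of its members' payoffs. We fix a finite $c\ge1$ throughout.

\begin{definition}
Let $\beta\in(0,1]$, $\gamma\in[0,1]$ and $L\in[0,1)$. A mechanism is \emph{$(\beta,\gamma)$-robust on $[L,1]$} if the following hold for every $n$.
\begin{enumerate}
\item If values are i.i.d.\ from any regular distribution with support in $[L,1]$, the miner's expected revenue under compliance is at least $\beta$ times its expected revenue from any off-chain scheme.
\item At every profile of values in $[L,1]^n$, each coalition's payoff under compliance is at least $\gamma$ times its payoff from any collusive deviation.
\end{enumerate}
\end{definition}

Here regular means that the distribution has a density and a nondecreasing virtual value. The case $\beta=1$ corresponds to off-chain influence proofness, and $\gamma=c=1$ to strong collusion proofness, in \citet{GTW24}.

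\section{The Influence--Collusion Frontier}\label{s:frontier}

We first express both guarantees through the miner's virtual profit (Proposition~\ref{p:pointwise}) and describe the candidate frontier (Lemma~\ref{l:geometry}). We then show that power mechanisms reach everything that can be reached (Theorem~\ref{t:frontier}), and ask which of them to use (Theorem~\ref{t:welfare}).

\subsection{Miner Optimality}

Fix a truthful mechanism and consider a lone user. Write $x(v)$, $P(v)$ and $B(v)$ for the inclusion probability, fee and burn at the single bid $v$. By \citet{M81}, $x$ is nondecreasing and the user's rent is
\[
u(v)=vx(v)-P(v)=\int_0^vx(z)\,dz .
\]
Under compliance the miner and the user jointly earn $J(v)=vx(v)-B(v)$, of which the miner keeps $J(v)-u(v)$.

What could the miner do instead? It can submit any profile and put the user's transaction in any entry, or submit nothing. Its \emph{virtual profit} at $y\in[0,1]$ is
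\[
U(y)=\max\Bigl\{0,\ \sup_{b,\,j}\bigl[yX_j(b)-B(b)\bigr]\Bigr\}.
\]
The function $U$ is convex, nondecreasing and $1$-Lipschitz, and $U(0)=0$. Hence $U(y)\le y$ and $U(y)/y$ is nondecreasing. Since the burn is at most the fee, $0\le u\le J\le U$. Since the outcome at bid $v$ is one of the options in the supremum,
\begin{equation}\label{e:envelope}
J(v)\le U(tv)+(1-t)\,v\,x(v)\qquad\text{for all }t\in[0,1].
\end{equation}

\begin{proposition}\label{p:pointwise}
If a truthful mechanism is $(\beta,\gamma)$-robust on $[L,1]$, then for almost every $v\in[L,1]$,
\[
J(v)\ge\gamma\,U(v)\qquad\text{and}\qquad J(v)-u(v)\ge\beta\,U(v).
\]
\end{proposition}

The two conditions pull in opposite directions. To deter collusion, the user must receive nearly the allocation that is efficient given the burn. That creates rent, which a miner with an accurate prior would take for itself.

Inequality~\eqref{e:envelope} also suggests a design. Under a Pareto prior the virtual value is $\theta v$ for a constant $\theta$. The tax that makes $x$ optimal for a monopolist with this prior satisfies $dB=\theta v\,dx$ \citep[Proposition 2]{GL26}. Because $dP=v\,dx$, it burns the share $\theta$ of the fee.

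\subsection{Supporting Weights}

Put weight $\mu$ on the miner's guarantee and $1-\mu$ on the coalition's, and let
\[
\ell(\mu)=(1-\mu)\gamma+\mu\beta .
\]
The frontier can be described in three equivalent ways.

\begin{lemma}\label{l:geometry}
For $\beta\in(0,1]$ and $\gamma\in[0,1]$, the following are equivalent.
\begin{enumerate}
\item $\beta<\delta e^{-\delta}$ and $\gamma<(1+\delta)e^{-\delta}$ for some $\delta\in(0,1]$.
\item $\ell(\mu)<e^{-\mu}$ for all $\mu\in(0,1]$.
\item For some finite $p\ge1$, $\ell(\mu)\le(1-\mu/p)^p$ for all $\mu\in[0,1]$.
\end{enumerate}
When they hold, there is a smallest $p$ in \textup{(3)}. It exceeds $1$, and for this $p$ equality holds at a unique weight $\mu^*\in(0,1]$. The numbers $s=p-1$, $\theta=1-\mu^*/p$ and $d=s(1-\theta)$ satisfy
\[
\beta=d\,\theta^s\qquad\text{and}\qquad\gamma\le(1+d)\,\theta^s .
\]
\end{lemma}

Call $(\beta,\gamma)$ \emph{feasible} if it satisfies these conditions. We call $s$ its \emph{exponent} and $\theta$ its \emph{burn share}.

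\subsection{Only Power Mechanisms}

Fix $s>0$ and $\theta\in(0,1)$, and put $p=s+1$, $d=s(1-\theta)$ and $\gamma_0=(1+d)\theta^s$. Since $1+d<e^{d}$ and $\theta^s<e^{-d}$, we have $\gamma_0<1$. Let
\[
K_0=\Bigl\lceil c+\frac{c\,(1+d)}{(1-\gamma_0)\,d}\Bigr\rceil,\qquad K=\max\{k,K_0\},\qquad \alpha=\min\{1,k/K_0\},\qquad W(b)=\frac{\alpha b^p}{p}.
\]

\begin{definition}
The \emph{power mechanism} with parameters $(s,\theta)$ selects the $K$ highest bids, breaking ties at random. Let $z$ be the highest unselected bid, or $0$ if there is none. A selected bid $b$ is included with probability $\alpha b^s$ and pays $sW(b)+W(z)$ in expectation. Of this amount, $\theta sW(b)+W(z)$ is burned and $dW(b)$ goes to the miner. Unselected bids are excluded and pay nothing.
\end{definition}

\begin{proposition}\label{p:power}
The power mechanism respects capacity $k$, is simple, and is $(d\theta^s,(1+d)\theta^s)$-robust on $[0,1]$. Its off-chain guarantee holds for every joint distribution of values.
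\end{proposition}

The miner's income does not depend on $z$, so fake bids are useless to it. A coalition would like to avoid the burned congestion charge $W(z)$. But when that charge is positive, the miner already collects from at least $K-c$ outsiders with values at least $z$, and the gain is small by comparison.

One might expect a more elaborate burn to do better. The protocol could use kinks, nonconvex schedules, or outcomes that are reachable only through fake bids. Our first theorem shows that none of this enlarges the set of guarantees.

\begin{theorem}\label{t:frontier}
If $(\beta,\gamma)$ is feasible, then for every capacity there is a simple power mechanism that is $(\beta,\gamma)$-robust on $[0,1]$. If $(\beta,\gamma)$ is not feasible, then every truthful mechanism that is $(\beta,\gamma)$-robust on $[0,1]$ has $x(v)=0$ for all $v<1$.
\end{theorem}

The negative half allows unlimited capacity and does not use the miner's on-chain incentives. Its proof rests on two lemmas about a truthful mechanism that is $(\beta,\gamma)$-robust on $[L,1]$. Fix $\mu\in(0,1]$. For $q\ge1$ and $v\in(0,1]$, define
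\begin{gather*}
t_q=1-\frac\mu q,\qquad \eps_q=\ell(\mu)-t_q^{\,q},\\
N_q(v)=q\int_{t_q}^1U(rv)\Bigl(\frac{t_q}{r}\Bigr)^{q}\frac{dr}{r},\qquad
\Psi_q(v)=\frac{\mu\,u(v)-N_q(v)}{v^q}.
\end{gather*}

\begin{lemma}\label{l:potential}
We have $|\Psi_q(v)|\le U(v)v^{-q}$. Whenever $L\le w\le v\le1$ and $w>0$,
\[
\Psi_q(v)-\Psi_q(w)\ \ge\ q\,\eps_q\int_w^vU(z)\,z^{-q-1}\,dz .
\]
\end{lemma}

This is inequality~\eqref{e:envelope} integrated against a Pareto density with tail index $q$. The function $\Psi_q$ collects the boundary terms. If $\eps_q>0$, the two guarantees together demand more than any burn can deliver under that density, and the excess must be absorbed at the boundary. This forces $U$ to grow faster than $v^q$. Repeating the argument raises the exponent until $\eps_q$ vanishes.

\begin{lemma}\label{l:growth}
Suppose that either $1<p<\infty$ and $\ell(\mu)=(1-\mu/p)^p$, or $p=\infty$ and $\ell(\mu)\ge e^{-\mu}$. For each finite $q\in[1,p]$ there is $a_q>0$, depending only on $(\beta,\gamma,\mu,q)$, such that
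\[
U(v)\ge a_q\,(v/w)^q\,U(w)\qquad\text{whenever }L\le w\le v\le1\text{ and }w>0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:frontier}]
If $(\beta,\gamma)$ is feasible, apply Proposition~\ref{p:power} with the parameters from Lemma~\ref{l:geometry}.

Otherwise there is $\mu\in(0,1]$ with $\ell(\mu)\ge e^{-\mu}$. Fix $q\ge1$. Lemma~\ref{l:growth}, applied with exponent $q+1$ and $v=1$, shows that $U(w)w^{-q}\to0$ as $w\to0$. Hence $\Psi_q(w)\to0$, and Lemma~\ref{l:potential} gives
\[
q\,\eps_q\int_0^1U(z)z^{-q-1}\,dz\le\Psi_q(1)\le1 .
\]
Now $(1-\mu/q)^q\le\exp(-\mu-\mu^2/(2q))$, and $1-e^{-y}\ge y/2$ for $y\in[0,1]$. So $q\eps_q\ge e^{-\mu}\mu^2/4$, and the integral is bounded uniformly in $q$. Letting $q\to\infty$ shows that $U=0$ on $(0,1)$. Then $u=0$ there, and $x=0$ on $[0,1)$ because $x$ is nondecreasing.
\end{proof}

\subsection{Which Power Mechanisms?}

A larger exponent improves the guarantees but serves low values less often. Is that loss necessary? For $L>0$, define the \emph{welfare guarantee on $[L,1]$} as the infimum, over $n\ge1$ and profiles $v\in[L,1]^n$, of $\sum_iv_iX_i(v)$ divided by the sum of the $k$ highest values.

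\begin{theorem}\label{t:welfare}
Let $(\beta,\gamma)$ be feasible, with exponent $s$ and burn share $\theta$. There is a constant $C$, depending only on $(\beta,\gamma)$, such that for every capacity $k$ and every $L\in(0,1)$:
\begin{enumerate}
\item the power mechanism with parameters $(s,\theta)$ has welfare guarantee at least $\min\{1,k/K_0\}\,L^s$ on $[L,1]$;
\item every truthful mechanism that is $(\beta,\gamma)$-robust on $[L,1]$ has $x(v)\le Cv^s$ for all $v\in[L,1]$, and so has welfare guarantee at most $CL^s$.
\end{enumerate}
If $(\beta,\gamma)$ is not feasible, the bound in \textup{(2)} holds for every finite $s>0$, with a constant that also depends on $s$.
\end{theorem}

The theorem puts a price on ignorance of demand. A protocol that knows values only up to a factor $1/L$ must accept a worst-case welfare loss of order $(1/L)^s$. The bound in (2) asks for robustness only on $[L,1]$, while the mechanism in (1) does not depend on $L$. So knowing the bottom of the range is worth at most a constant factor. Knowing the top is essential: after a change of units, a mechanism that is robust on $[0,H]$ has $x(v)\le C(v/H)^s$, which vanishes as $H$ grows.

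\section{The Burn-Share Property}\label{s:share}

Some burning is indispensable. If nothing is burned, then $U$ is linear, and Lemma~\ref{l:growth} shows that a mechanism that is robust on $[0,1]$ must have $U=0$. How much must be burned? Among mechanisms that serve low values at the best possible rate, the answer is unique.

\begin{proposition}[Burn Share]\label{p:share}
Let $(\beta,\gamma)$ be feasible, with exponent $s$ and burn share $\theta$. Suppose a truthful mechanism is $(\beta,\gamma)$-robust on $[0,1]$ and $\inf_{v>0}x(v)/v^s>0$. Then
\[
\lim_{w\to0}\ \frac{\int_w^1B(v)\,v^{-s-2}\,dv}{\int_w^1P(v)\,v^{-s-2}\,dv}=\theta\ \ge\ \frac{s}{s+1}.
\]
\end{proposition}

The weights in this ratio give each order of magnitude of values comparable importance. Burning more than $\theta$ leaves the miner too little under compliance. Burning less makes it too cheap to buy the user a larger allocation, which is what both kinds of deviation do. When the collusion constraint is slack, $\mu^*=1$ and $\theta=s/(s+1)$. When it binds, $\theta=1-\mu^*/(s+1)$ can be higher, which moves the protocol toward the full burn of EIP-1559.

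\section{An Example}\label{s:example}

Take $s=1$, $\theta=\frac12$ and $c=1$. Then $K_0=13$, so suppose the block holds at least $13$ transactions. Each of the $k$ highest bids $b$ is included with probability $b$ and pays $(b^2+z^2)/2$ in expectation. The miner receives $b^2/4$ and the rest is burned.

Consider a lone user with value $v\le\frac12$. Under compliance the miner earns $v^2/4$, and the pair earns $3v^2/4$. Their best deviation is to bid $2v$, which yields $U(v)=v^2$. Thus $(\beta,\gamma)=(\frac14,\frac34)$. To see that this pair has exponent $1$, note that
\[
(1-\mu/2)^2-\ell(\mu)=(1-\mu)^2/4\ge0,
\]
with equality at $\mu=1$. By Theorem~\ref{t:welfare}, no mechanism with these guarantees includes a lone user with probability more than a constant times the user's value. The table lists other choices for $c=1$.

\begin{center}
\begin{tabular}{ccccc}
\hline
$s$ & $\theta$ & $\beta$ & $\gamma$ & $K_0$\\
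\hline
$1/2$ & $1/3$ & $0.192$ & $0.770$ & $19$\\
$1$ & $1/2$ & $0.250$ & $0.750$ & $13$\\
$1$ & $9/10$ & $0.090$ & $0.990$ & $1101$\\
$2$ & $2/3$ & $0.296$ & $0.741$ & $11$\\
\hline
\end{tabular}
\end{center}

The third row shows that a small tolerance for collusion buys a much larger off-chain share. Along the frontier of Theorem~\ref{t:frontier}, $\beta\sim\sqrt{2(1-\gamma)}$ as $\gamma\to1$.

\section{Conclusion}\label{s:conclusion}

Treating the burn as a tax on a screening monopolist reduces two threats to a blockchain to inequalities about one convex function. These inequalities give the exact set of prior-free guarantees against off-chain influence and collusion, the welfare cost of each up to a constant, and the share of fees that must be burned.

Three questions remain. First, our bounds come from the market with one user. They cover every mechanism with a positive welfare guarantee, but a protocol that can count on competition might exceed the frontier. Second, we determine the optimal order of welfare and not its constant. Third, we do not know the frontier for a protocol that knows the prior, or that can elicit it from the miner through cryptography.

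\newpage
\appendix
\section*{APPENDIX}
\section{Omitted Proofs}

We repeatedly use one fact. For $\mu\in(0,1]$, the function $q\mapsto(1-\mu/q)^q$ is continuous and strictly increasing on $[1,\infty)$, and it converges to $e^{-\mu}$ uniformly in $\mu$. Indeed, with $t=1-\mu/q\in(0,1)$, the derivative of its logarithm is $\log t+(1-t)/t>0$.

\subsubsection*{PROOF OF PROPOSITION \ref{p:pointwise}}
\begin{proof}
Take $n=1$. The miner and the user can jointly submit any profile, with the user's transaction in any entry. Their payoff is the value of inclusion less the burn, and its supremum is $U(v)$. This gives the first inequality.

For the second, let the prior be uniform on $[v,v+\eta]\subseteq[L,1]$, which is regular. Fix a profile $b$ and an entry $j$. The miner can offer to submit $b$, with the user's transaction in entry $j$, for a total payment of $vX_j(b)$. If the user declines, it submits nothing. Acceptance is optimal for every type, and the miner earns $vX_j(b)-B(b)$. Taking the supremum, and using $J-u\ge0$, we obtain
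\[
\frac1\eta\int_v^{v+\eta}\bigl(J(z)-u(z)\bigr)\,dz\ge\beta\,U(v).
\]
The integrand is bounded and measurable. Let $\eta\to0$ and apply the Lebesgue differentiation theorem.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{l:geometry}}
\begin{proof}
The tangent to $e^{-\mu}$ at $\delta$ equals $(1+\delta)e^{-\delta}$ at $\mu=0$ and $\delta e^{-\delta}$ at $\mu=1$. Under (1), the line $\ell$ lies strictly below this tangent on $[0,1]$. Convexity gives (2).

Assume (2). Then $\gamma<1$, since otherwise $\ell(\mu)=1-(1-\beta)\mu>e^{-\mu}$ for small $\mu>0$. So $e^{-\mu}-\ell(\mu)$ has a positive minimum $m$ on $[0,1]$, attained at some $\delta$. Its derivative at $0$ is $\gamma-\beta-1<0$, so $\delta>0$. If $\delta<1$, then $\ell+m$ is the tangent at $\delta$, and (1) follows. If $\delta=1$, then $\beta=1/e-m$. The derivative at $1$ is nonpositive, so $\gamma\le\beta+1/e<2/e$, and (1) follows again. Since $m>0$, uniform convergence also gives (3). Conversely, (3) implies (2) because $(1-\mu/p)^p<e^{-\mu}$ for $\mu>0$.

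The set of $p$ satisfying (3) is closed, so it has a least element. This element exceeds $1$ because $\ell(1)=\beta>0$. If the inequality were strict on all of $[0,1]$, we could lower $p$. It is strict at $\mu=0$, so equality holds at some $\mu^*\in(0,1]$. This weight is unique because $(1-\mu/p)^p$ is strictly convex in $\mu$.

The tangent to $(1-\mu/p)^p$ at $\mu^*$ has slope $-\theta^s$. Its value at $0$ is $\theta^p+\mu^*\theta^s=(1+d)\theta^s$, and so its value at $1$ is $d\theta^s$. If $\mu^*<1$, then $\ell$ is this tangent. If $\mu^*=1$, then $\beta=d\theta^s$, and comparing slopes at $1$ gives $\beta-\gamma\ge-\theta^s$. In both cases the claim follows.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:power}}
\begin{proof}
At most $K$ bids are selected, and $\alpha K=k$, so capacity is respected. Fix a tie-breaking order. The inequalities below hold for every order, and hence in expectation. For $t\in(0,1]$, maximizing over $b\ge0$ shows that
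\begin{equation}\label{e:young}
\alpha vb^s-t\,sW(b)\le t^{-s}\,W(v),\qquad\text{with equality at }b=v/t .
\end{equation}

\emph{Truthfulness.} Let $z_i$ be the $K$-th highest of the other bids, or $0$ if there are fewer than $K$. If user $i$ is selected, then $z=z_i$. By \eqref{e:young} with $t=1$, the user's utility is then at most $W(v_i)-W(z_i)$. Otherwise it is $0$. Bidding $v_i$ earns the larger of these two numbers.

\emph{On-chain deviations.} Let $T$ be the set of users selected under compliance. The miner then earns $d\sum_{i\in T}W(v_i)$. After any deviation by the miner alone, a selected user $i$ contributes $dW(v_i)$ to its payoff. A selected fake bid contributes only its burn, which is a loss. At most $K$ users are selected and $T$ contains the highest values, so the miner cannot gain.

\emph{Off-chain schemes.} Consider any submitted profile. A selected entry $b$ burns at least $\theta sW(b)$. If it carries the transaction of user $i$, then by \eqref{e:young} it creates value net of burn at most $\theta^{-s}W(v_i)$. So total value net of burn is at most $\theta^{-s}\sum_{i\in T}W(v_i)$. Users have nonnegative expected utility, so the miner's expected revenue is at most the expectation of this bound. Compliance earns $d\theta^s$ times the bound at every profile of values.

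\emph{Collusion.} Let $S$ be the set of colluding users, with $|S|\le c$. Let $T$ and $z$ refer to the compliant profile. Under compliance the coalition earns
\[
\Pi=d\sum_{j\in T\setminus S}W(v_j)+\sum_{i\in S\cap T}\bigl[(1+d)W(v_i)-W(z)\bigr].
\]
After a deviation, a selected outsider $j$ contributes $dW(v_j)$, a selected member $i$ contributes at most $\theta^{-s}W(v_i)$, and a fake bid contributes at most $0$. The $K$ highest outsiders can be taken to be those in $T\setminus S$ together with at most $|S\cap T|$ others, each with value at most $z$. Members outside $T$ also have value at most $z$. So the deviation payoff is at most
\[
\Pi'=d\sum_{j\in T\setminus S}W(v_j)+d\,|S\cap T|\,W(z)+\theta^{-s}\sum_{i\in S\cap T}W(v_i)+\theta^{-s}\,|S\setminus T|\,W(z).
\]
Using $\gamma_0\theta^{-s}=1+d$ and $\gamma_0<1$, we obtain
\[
\Pi-\gamma_0\Pi'\ \ge\ (1-\gamma_0)\,d\sum_{j\in T\setminus S}W(v_j)-c\,(1+d)\,W(z).
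\]
If $z=0$, this is nonnegative. If $z>0$, then $|T|=K$, so the sum has at least $K-c$ terms, each at least $W(z)$. The expression is then nonnegative because $K\ge K_0$.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{l:potential}}
\begin{proof}
Write $t=t_q$. Since $U$ is nondecreasing, $0\le N_q(v)\le(1-t^q)U(v)$. Also $0\le\mu u\le U$. This proves the bound on $|\Psi_q|$.

Weight the two inequalities in Proposition~\ref{p:pointwise} by $1-\mu$ and $\mu$, and combine the result with \eqref{e:envelope}. For almost every $z\in[L,1]$,
\begin{equation}\label{e:combined}
\ell(\mu)\,U(z)+\mu\,u(z)\ \le\ J(z)\ \le\ U(tz)+\frac\mu q\,z\,x(z).
\end{equation}
Multiply by $qz^{-q-1}$ and use $u'=x$ almost everywhere:
\[
\frac{d}{dz}\bigl[\mu\,u(z)z^{-q}\bigr]\ \ge\ q\bigl[\ell(\mu)U(z)-U(tz)\bigr]z^{-q-1}.
\]
If $t>0$, a change of variables gives $z^{-q}N_q(z)=qt^q\int_{tz}^zU(y)y^{-q-1}\,dy$. Therefore
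\[
\frac{d}{dz}\bigl[z^{-q}N_q(z)\bigr]=q\bigl[t^qU(z)-U(tz)\bigr]z^{-q-1}.
\]
This also holds if $t=0$, when both sides vanish. Subtracting gives $\Psi_q'(z)\ge q\eps_qU(z)z^{-q-1}$ almost everywhere. Since $\Psi_q$ is Lipschitz on $[w,v]$, we may integrate.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{l:growth}}
\begin{proof}
Call an exponent $q$ \emph{good} if the conclusion holds for some $a_q\in(0,1]$ that is independent of the mechanism and of $L$. The exponent $1$ is good because $U(y)/y$ is nondecreasing. Any exponent below a good one is good. Note that $\eps_q$ is positive and decreasing on $[1,p)$.

Fix $w\le v$ as in the statement. We may assume $U(w)>0$. Put $H=v/w$, and replace $U$ and $u$ by $z\mapsto U(wz)/U(w)$ and $z\mapsto u(wz)/U(w)$. Now $U(1)=1$, and the conclusions of Lemma~\ref{l:potential} hold on $[1,H]$. Our task is to bound $U(H)$ from below.

Let $q\in[1,p)$ be good, and set $G(z)=\int_1^zU(y)y^{-q-1}\,dy$. Since $\Psi_q(1)\ge-1$, Lemma~\ref{l:potential} gives
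\[
zG'(z)=U(z)z^{-q}\ \ge\ \Psi_q(z)\ \ge\ q\eps_qG(z)-1\qquad\text{on }[1,H].
\]
Goodness gives $G(z)\ge a_q\log z$. So with $z_q=\exp\bigl(2/(q\eps_qa_q)\bigr)$,
\begin{equation}\label{e:ode}
zG'(z)\ \ge\ \Psi_q(z)\ \ge\ \tfrac12\,q\eps_q\,G(z)\ \ge\ 1\qquad\text{whenever }z_q\le z\le H .
\end{equation}

\emph{Step 1: every $q<p$ is good.} If $H\ge z_q$, then \eqref{e:ode} implies $G(H)\ge G(z_q)(H/z_q)^{q\eps_q/2}$. Applying \eqref{e:ode} at both ends gives
\[
U(H)H^{-q}\ge(H/z_q)^{q\eps_q/2}.
\]
If $H<z_q$, then $U(H)H^{-q}\ge a_q\ge a_q(H/z_q)^{q\eps_q/2}$. Hence $q+q\eps_q/2$ is good.

Suppose the supremum $\bar q$ of the good exponents were below $p$. Then $q+\eps_{\bar q}/2$ would be good for every good $q\ge1$. This is a contradiction for $q$ close enough to $\bar q$.

\emph{Step 2: if $p<\infty$, then $p$ is good.} Let $A=U(H)H^{-p}$. Since $\eps_p=0$, Lemma~\ref{l:potential} gives $\Psi_p(z)\le\Psi_p(H)\le A$ on $[1,H]$. Take $q=p-\eta\ge1$, where $\eta>0$ is chosen below. We have $t_q<t_p$, and so
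\[
z^q\Psi_q(z)-z^p\Psi_p(z)=N_p(z)-N_q(z)\le U(z)\int_{t_p}^1\bigl[p\,t_p^{\,p}\,r^{-p-1}-q\,t_q^{\,q}\,r^{-q-1}\bigr]dr .
\]
Here we discarded the part of $N_q$ with $r<t_p$, and used $U(rz)\le U(z)$ and the fact that the bracket is nonnegative.

The last integral is smooth in $q$ near $p$ and vanishes at $q=p$. The function $t_q^{\,q}$ has a positive derivative at $q=p$. So there are constants $D,\kappa>0$, depending only on $(\mu,p)$, such that for all small $\eta$ the integral is at most $D\eta$ and $q\eps_q\ge2\kappa D\eta$. Fix such an $\eta$ with $\eta<\kappa$. By Step~1, $q$ is good.

If $H<z_q$, then $A\ge z_q^{-p}$ and we are done. Otherwise, \eqref{e:ode} and the bounds just obtained give
\[
\kappa D\eta\,G(z)\ \le\ \Psi_q(z)\ \le\ Az^\eta+D\eta\,zG'(z)\qquad\text{on }[z_q,H].
\]
Equivalently, $\bigl(G(z)z^{-\kappa}\bigr)'\ge-Az^{\eta-\kappa-1}/(D\eta)$. Integrating from $z_q\ge1$ to $H$ yields
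\[
G(z_q)\,z_q^{-\kappa}\ \le\ G(H)\,H^{-\kappa}+\frac{A}{D\eta(\kappa-\eta)} .
\]
By \eqref{e:ode}, $G(z_q)\ge2/(q\eps_q)$ and $G(H)\le2AH^\eta/(q\eps_q)$. Since $\eta<\kappa$, it follows that
\[
\frac{2z_q^{-\kappa}}{q\eps_q}\ \le\ A\left[\frac{2}{q\eps_q}+\frac1{D\eta(\kappa-\eta)}\right].
\]
Thus $A$ is bounded below by a positive constant that depends only on the parameters.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:welfare}}
\begin{proof}
For (1), the power mechanism selects the $K\ge k$ highest values and includes each with probability at least $\alpha L^s$.

For (2), apply Lemma~\ref{l:growth} with $\mu=\mu^*$ and $q=p=s+1$. Since $U(1)\le1$, we have $U(w)\le w^p/a_p$ for $w\in[L,1]$. If $L\le v\le\frac12$, monotonicity of $x$ gives
\[
v\,x(v)\le u(2v)\le U(2v)\le(2v)^p/a_p .
\]
If $v>\frac12$, then $x(v)\le1\le(2v)^s$. So $C=2^p/a_p$ works. A lone user with value $L$ shows that the welfare guarantee is at most $x(L)\le CL^s$.

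If $(\beta,\gamma)$ is not feasible, choose $\mu\in(0,1]$ with $\ell(\mu)\ge e^{-\mu}$. Lemma~\ref{l:growth} then applies with $q=s+1$ for every finite $s>0$, and the same argument gives the bound.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:share}}
\begin{proof}
Let $p=s+1$ and write $\av{g}=\int_w^1g(v)v^{-p-1}\,dv$. By Lemma~\ref{l:growth} and the hypothesis on $x$, there are positive constants $C_1,C_2$ with
\[
C_1v^p\le u(v)\le J(v)\le U(v)\le C_2v^p\qquad\text{on }[0,1].
\]
So $\av{u}\to\infty$ as $w\to0$, while $\av{U}/\av{u}$ and $\av{J}/\av{u}$ stay bounded. Integration by parts and a change of variables give, for each fixed $t\in(0,1)$,
\[
\av{vx}=p\av{u}+O(1),\qquad\av{U(t\,\cdot)}=t^p\av{U}+O(1).
\]

Take any sequence $w\to0$ along which $\av{U}/\av{u}\to\rho$ and $\av{J}/\av{u}\to j$. Recall that $\ell(\mu^*)=\theta^p$ and $\mu^*=(1-\theta)p$. The first inequality in \eqref{e:combined} and inequality~\eqref{e:envelope} yield
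\[
\theta^p\rho+(1-\theta)p\ \le\ j\ \le\ t^p\rho+(1-t)p\qquad\text{for all }t\in(0,1).
\]
Thus $t=\theta$ minimizes the right side, and the minimum is $j$. The first-order condition gives $\rho=\theta^{-s}$, and so $j=\theta+(1-\theta)p$.

Since $B=vx-J$ and $P=vx-u$, we obtain $\av{B}/\av{u}\to p-j=\theta s$ and $\av{P}/\av{u}\to s$. These limits do not depend on the sequence, so $\av{B}/\av{P}\to\theta$. Finally, $\theta=1-\mu^*/p\ge s/(s+1)$ because $\mu^*\le1$.
\end{proof}

\end{document}
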